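\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{te}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{co}{Corollary}
\theoremstyle{definition}
\newtheorem{re}{Remark}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Fine set gradings on the exceptional Lie algebras]{Fine set gradings on the exceptional Lie algebras and on $\mathfrak d_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set grading on a Lie algebra is a direct sum decomposition in which the bracket of any two summands lies in a single summand. We prove that every fine set grading on $\f g_2$, $\f f_4$, $\f e_6$, $\f e_7$, $\f e_8$ or $\f d_4$, over an algebraically closed field of characteristic zero, is a grading by an abelian group. Hence the known lists of fine group gradings on these algebras are complete in the original sense of Patera and Zassenhaus, and every set grading is a coarsening of a member of those lists. The proof uses neither the lists nor a computer.
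\end{abstract}

\maketitle

\section{Introduction}

Patera and Zassenhaus \cite{PZ} began the systematic study of gradings on Lie algebras with a definition in which no group appears. Their program was to find the fine gradings of a simple Lie algebra through the maximal quasitori of its automorphism group. These quasitori are now known: see \cite{DM1} for $\f g_2$, \cite{DM2} for $\f f_4$, \cite{E3} for the classical algebras including $\f d_4$, \cite{DV} for $\f e_6$, and \cite{Yu} for type $E$ in general. Accounts of the subject are given in \cite{EK1,DE}.

A quasitorus, however, only produces group gradings. The passage from arbitrary gradings to group gradings rested on an assertion of \cite{PZ} which Elduque showed to be false \cite{E1,E2}. Draper and Mart\'{\i}n \cite{DM2} pointed out that the existence of a grading group was open for simple Lie algebras, and observed that their four fine gradings on $\f f_4$ stay fine when no group is required. Havl\'{\i}\v cek, Pelantov\'a and Tolar \cite{HPT} stressed that the lists were therefore complete only as lists of group gradings. To close the gap they conjectured that every grading on a simple Lie algebra is a group grading (see also \cite[Question 1.11]{EK1}). Elduque disproved this with an example in type $D_{13}$ \cite{E5}. His example is a coarsening of a group grading, so it leaves open the question on which the program depends: is every \emph{fine} grading a group grading?

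We answer this question affirmatively for the five exceptional Lie algebras and for $\f d_4$ (Theorem~\ref{main}). In particular $\f g_2$ has exactly two fine gradings of any kind, $\f f_4$ has four, and each of $\f e_6$, $\f e_7$, $\f e_8$ has fourteen. The other classical algebras are not treated, although Sections 2--4 apply to them too.

The difficulty is that a set grading comes with no automorphisms, so all of them must be constructed. We use two kinds of tools. The first is the study of how a homogeneous element permutes the components. It attaches to that element a torus, a root system and a distinguished basis of each root space. The second is the use of models of the algebra, by Clifford modules and by cubic Jordan algebras, in which that basis is seen to be labelled by an abelian group.

Several steps have precedents. For group gradings, root systems of this kind appear in \cite{E4,EK2}. Proposition~\ref{cartan} is modelled on Hesselink's pure gradings \cite{He}, and Lemma~\ref{shift}(d) reflects the role of the affine diagrams of type $A$ in \cite{BFM}. The convexity argument in Proposition~\ref{compact} is of the kind used for nice bases in \cite{Ni}.

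The paper is organized as follows. Section 2 states the main theorem and shows that the Fitting decomposition of a homogeneous element is graded. In Section 3 we prove that a fine set grading on any simple Lie algebra satisfies a cancellation law and is compatible with a compact form. Section 4 introduces the torus of a homogeneous element. In Section 5 we list the possible tori in our six algebras and obtain automorphisms from the models. Section 6 proves that these automorphisms separate the components. The classical results that we quote are stated in an Appendix.

\section{Preliminary definitions and results}

\subsection{Set gradings}
Throughout, $L$ is a finite-dimensional simple Lie algebra with Killing form $\kappa$. A \emph{set grading} is a decomposition $\Gamma\colon L=\bigoplus_{s\in S}L_s$ into nonzero subspaces, the \emph{components}, such that each nonzero $[L_s,L_t]$ lies in a component, which we denote by $L_{s*t}$. It is a \emph{group grading} if $S$ embeds in an abelian group so that $*$ becomes the group law. It is \emph{fine} if no other set grading refines it.

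\begin{te}\label{main}
Let $L$ be one of $\f g_2$, $\f f_4$, $\f e_6$, $\f e_7$, $\f e_8$, $\f d_4$, over an algebraically closed field of characteristic zero. Then every fine set grading on $L$ is a group grading.
\end{te}

The proof will be completed in Section 6. The theorem says that every set grading is refined by a group grading. Only finitely many tables $(S,*)$ can occur in a given dimension, so this is a first order statement about the field. We may and shall work over $\C$.

An element is \emph{homogeneous} if it lies in a component, and a subspace is \emph{graded} if it is spanned by homogeneous elements. Sums, intersections and brackets of graded subspaces are graded. We shall use the following facts constantly.
\begin{itemize}
\item[(H)] If the sum or difference of two nonzero homogeneous elements is homogeneous, then they lie in the same component.
\item[(R)] If $x$ is not nilpotent and $M=(\ad x)^nL$ with $n$ large, then $M+[M,M]$ is an ideal, hence equals $L$. In particular, given two nonzero elements of a Cartan subalgebra, some root vanishes on neither.
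\item[(S)] In a finite-dimensional module for an $\f{sl}_2$-triple $(e,h,f)$, the operator $e$ is injective on the negative weight spaces, and it is nonzero between any two consecutive nonzero weight spaces. The eigenvalues of $ef$ on a positive weight space are positive.
\end{itemize}

\subsection{Cycles}
Let $x$ be homogeneous, with semisimple part $x_{\rm ss}$. Put $A=\ad x$ and let $L=C\oplus M$ be the Fitting decomposition, with $A$ nilpotent on $C$ and invertible on $M$. Write $M_u=M\cap L_u$.

\begin{lm}\label{fitting}
The subspaces $C$ and $M$ are graded, and $A$ permutes the nonzero $M_u$.
\end{lm}
\begin{proof}
The space $M=A^nL$ is graded. The operator $A$ is bijective on $M$ and maps each $M_u$ into a single $M_v$, so it permutes these subspaces.

Assume $M\ne0$. By (R), $C$ is spanned by the $C$-parts of the brackets $[y,z]$ with $y,z\in M$ homogeneous. Put $w_a=(-1)^a[A^ay,A^{-a}z]$. These elements are homogeneous, and so is
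$$w_a-w_{a+1}=(-1)^aA[A^ay,A^{-a-1}z].$$
Decomposing $y$ and $z$ into generalized eigenvectors, we get $w_a=\sum_\rho\rho^aP_\rho(a)$. Here the $P_\rho$ are polynomials, and $\rho=-\lambda/\mu$ for eigenvalues $\lambda,\mu$ of $A$. The $C$-part of $w_a$ is $P_1(a)$. If $P_1(0)\neq0$, then $w_a\ne0$ for all large $a$, and by (H) these $w_a$ lie in one component. The functions $a^j\rho^a$ are linearly independent, so $P_1(0)$ lies in that component too.
\end{proof}

The sum of the $M_u$ in one orbit of $A$ is a \emph{cycle} of $x$, and the size of the orbit is its \emph{length}. The projections onto $C$ and onto the cycles preserve every component.

\begin{lm}\label{one}
If some cycle of $x$ has length one, then all of them do, and $\ad x_{\rm ss}$ preserves every component.
\end{lm}
\begin{proof}
Let $M'\ne0$ be the sum of the cycles of length one, and $M''$ the sum of the others. Let $y\in M'$ be a homogeneous generalized eigenvector, with eigenvalue $\lambda$. Let $z$ be homogeneous, and let $w_a$ be the $M''$-part of $[A^ay,z]$. Then $\lambda^{-a}w_a$ is a polynomial in $a$. If $w_0\ne0$, some $w_a$ and $w_{a+1}$ are both nonzero, and they lie in the same component. The difference $Aw_a-w_{a+1}$ is the $M''$-part of $[A^ay,Az]$. By (H), $Aw_a$ lies in the component of $w_a$, contrary to the definition of $M''$. Thus $[L,M']\subset M'+C$.

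It follows that $M'$ is a sum of root spaces for a Cartan subalgebra containing $x_{\rm ss}$. Choose a generic $c\in\C$, and order the roots so that those with ${\rm Re}\,c\alpha(x_{\rm ss})>0$ are positive. Then $M=\f n^+\oplus\f n^-$, and every root of $\f n^+$ is joined to the highest root by adding simple roots. So $M'$ contains $\f n^+$ or $\f n^-$. But the spectrum of $A$ on a cycle of length $l>1$ is stable under the $l$-th roots of unity, so such a cycle meets both $\f n^+$ and $\f n^-$. Hence $M''=0$. Finally, $\ad x_{\rm ss}$ vanishes on $C$ and is a polynomial in $A$.
\end{proof}

\section{Fine gradings on a simple Lie algebra}

From now on $\Gamma$ is fine. A semisimple automorphism or derivation which preserves every component must then be a scalar on each of them, since its eigenspaces give a refinement.

Let $Q$ be the group of automorphisms which are scalar on every component, and let $\deg s$ be the character of $Q$ on $L_s$. Since $\deg(s*t)=\deg s\,\deg t$, our aim is to prove that $\deg$ is injective. Let $H_0\subset L$ be the Lie algebra of $Q$, and let $C_0$ be its centralizer. Each component has a weight relative to $H_0$, and $C_0$ is the sum of those of weight zero. Weights of algebraic tori carry the euclidean product $(\ ,\ )$ given by $\kappa$, and $\lambda^\vee$ denotes the element of the torus with $\mu(\lambda^\vee)=2(\mu,\lambda)/(\lambda,\lambda)$.

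\subsection{The cancellation law}

\begin{pr}\label{semis}
\begin{itemize}
\item[a)] The homogeneous elements of $C_0$ are semisimple.
\item[b)] A component $L_a$ of weight $\lambda\ne0$ is one-dimensional, and $\kappa$ pairs it with exactly one component $L_{\bar a}$. Moreover $[L_a,L_{\bar a}]=\C\lambda^\vee$.
\end{itemize}
\end{pr}
\begin{proof}
a) Suppose that $x\in C_0$ is homogeneous and not semisimple. The reductive algebra $C\cap C_0$ is graded. The last nonzero space $(\ad x)^j(C\cap C_0)$ is graded, and it consists of nilpotent elements by the Jacobson--Morozov theorem. So there is a nilpotent $0\ne y\in L_s\subset C_0$.

Choose $z\in C_0$ with $[[y,z],y]=2y$. We may discard the homogeneous parts $z_t$ of $z$ for which $[[y,z_t],y]$ is not a nonzero element of $L_s$. Each remaining $[y,z_t]$ is a homogeneous element of $[C_0,C_0]$ which preserves $L_s$. The set of all such elements is closed under brackets, and its span does not act nilpotently on $L_s$. By (A1), one of them, say $p$, is not nilpotent on $L_s$. Lemma~\ref{one} gives $0\ne p_{\rm ss}\in H_0\cap[C_0,C_0]=0$, which is absurd.

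b) Take $y\in L_a$ and a homogeneous $z$ with $\kappa(y,z)=1$. The homogeneous element $p=[y,z]\in C_0$ satisfies $\kappa(p,h)=\lambda(h)$ for $h\in H_0$. If $p$ had no cycle of length one, then $\ad p\,\ad h$ would be traceless. So $p\in H_0$ by a) and Lemma~\ref{one}, and $p$ is a nonzero multiple of $\lambda^\vee$ which does not depend on $z$. By (S), $z$ is unique. Hence its component is one-dimensional, and every component of nonzero weight arises in this way.
\end{proof}

\begin{pr}\label{cancel}
If $s*u=t*u$, then $s=t$.
\end{pr}
\begin{proof}
If $L_u\subset C_0$, apply Lemma~\ref{fitting} to a generic element of $L_u$, which is semisimple.

So let $u$ have weight $\lambda\ne0$. Write $L_a=\C e_a$ for the components of nonzero weight. Suppose that the weights of $b$ and $d$ have positive product. Then a multiple of $\ad e_b\ad e_{\bar b}$ has positive eigenvalues on the weight space of $e_d$, and it permutes the components there. So it fixes them, that is,
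\begin{equation}\label{back}
[[e_d,e_{\bar b}],e_b]\in\C^\times e_d .
\end{equation}
If $s$ and $t$ have weight $-\lambda$, this gives $s=(s*u)*\bar u=t$. If their weight is neither $-\lambda$ nor $0$, invariance of $\kappa$ gives $\bar s=u*\overline{s*u}=\bar t$.

It remains to treat $L_s\subset C_0$. Let $z\in L_s$ be generic. Call $b$ \emph{active} if $0\ne[z,e_b]\in\C e_a$ for some $a$, and then put $\tau(b)=a*\bar b$. It suffices to show that $\tau(b)=s$ for every active $b$. By (R), $L_s$ is spanned by brackets $[e_a,e_{\bar b}]$, so by \eqref{back} the function $\tau$ takes the value $s$. We show that it is constant.

Let $z$ send $b$ to $a$, and $d$ to $c$. Then it sends $\bar a$ to $\bar b$, and $\tau(\bar a)=\tau(b)$. Moreover,
\begin{equation}\label{square}
\text{if a homogeneous $r$ sends $b$ to $d$ and $a$ to $c$, then }\tau(b)=\tau(d).
\end{equation}
Indeed, $[r,[e_a,e_{\bar d}]]$ is a combination of $[e_c,e_{\bar d}]$ and $[e_a,e_{\bar b}]$ with nonzero coefficients, and (H) applies. Suppose that the weights of $b$ and $d$ have positive product. The same argument applied to $[z,[e_d,e_{\bar a}]]$ shows that $[e_c,e_{\bar a}]$ and $[e_d,e_{\bar b}]$ lie in one component. By \eqref{back}, a generic element $r$ of it is as in \eqref{square}.

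Consequently, if $\tau(b)\ne\tau(d)$, the weights $\beta$ of $b$ and $\delta$ of $d$ are orthogonal. By (R) there is a component $g$ of weight $\nu$ with $(\nu,\beta)<0$ and $(\nu,\delta)\ne0$. It cannot be active. Therefore $g*b$ is active, and $\tau(g*b)=\tau(b)$ by \eqref{square}. But its weight $\nu+\beta$ is not orthogonal to $\delta$, a contradiction.
\end{proof}

\subsection{A compact form}
A compact form of $L$ can be written as $\{y: y^*=-y\}$ for an antilinear anti-automorphism $*$. It gives a hermitian product $\ip yz=\kappa(y,z^*)$, for which $\ad y^*$ is the adjoint $(\ad y)^\dagger$.

\begin{pr}\label{compact}
There is a compact form for which the components are mutually orthogonal. For it, each $L_s^*$ is a component and $[L_s,L_s^*]\subset H_0$. If $L_s\subset C_0$, then $L_s+L_s^*$ is abelian.
\end{pr}
\begin{proof}
Consider the squared norm of the bracket as a function on the symmetric space of hermitian products of fixed volume. It is convex. Its gradient is proportional to the traceless part of
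$$\textstyle\sum_i\ad e_i(\ad e_i)^\dagger-2\sum_i(\ad e_i)^\dagger\ad e_i,$$
where $(e_i)$ is an orthonormal basis. The gradient vanishes at the suitably scaled products given by compact forms, so by (A2) these are exactly the minima.

The products for which the components are orthogonal form a closed totally geodesic subspace. At such a product take the $e_i$ homogeneous. By Proposition~\ref{cancel}, the operator above preserves every component, so the gradient is tangent to the subspace. By convexity, the orthogonal projection of a minimum onto the subspace is again a minimum. This proves the first assertion.

Let $y\in L_s$. The operator $\ad y$ induces a partial injection of $S$, and $\ad y^*$ induces its inverse. By Proposition~\ref{cancel}, two different homogeneous parts $z,z'$ of $y^*$ cannot both act nontrivially on a component. So $\ad z\,\ad z'^*=0$. But $\ad v\,\ad w\neq0$ for all nonzero $v,w\in L$. Otherwise Borel's fixed point theorem, applied in $\mathbb P(L)\times\mathbb P(L)$, would give $(\ad e)^2=0$ for a highest root vector $e$. Hence $y^*$ is homogeneous, and $L_s^*$ is a component.

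The elements which preserve every component form a $*$-stable space. It is spanned by semisimple elements, so it is $H_0$. It contains $[L_s,L_s^*]$. If $L_s\subset C_0$, this bracket is also orthogonal to $H_0$, so it vanishes. Then every $y\in L_s$ is normal, and has the same centralizer as $y^*$.
\end{proof}

We fix this compact form. The orthogonal projection onto any graded subspace now preserves the components.

\subsection{Periods}
Let $x_1,\dots,x_r\in C_0$, with $r\le2$, be commuting nonzero homogeneous elements. Put $A_i=\ad x_i$, $V=\bigcap A_iL$ and $V_u=V\cap L_u$. The group $\Z^r$ permutes the nonzero $V_u$ through the operators $A^a=\prod A_i^{a_i}$. Let $\Sigma(u)\subset \Z^r$ be the stabilizer of $V_u$, and let $N$ be a common multiple of the lengths of all the cycles of the $x_i$.

\begin{lm}\label{triangle}
\begin{itemize}
\item[a)] Let $y,z\in V$ be homogeneous eigenvectors of all the $A_i^N$, and put $w(a,b)=[A^ay,A^bz]$. Let $\varphi$ be a linear form on $L$ with $\varphi A_i=\nu_i\varphi$, and let $I=\{i:\nu_i\ne0\}$. Suppose that $\varphi$ vanishes on neither $w(a,b)$ nor $w(a',b')$, and that $k=a'+b'-a-b\in\Z^I$. Then $k$ carries the component of $w(a,b)$ to that of $w(a',b')$. (Here $\Z^I$ acts on the components which meet $\bigcap_{i\in I}A_iL$.)
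\item[b)] If $[V_u,V_v]\ne0$, then $\Sigma(u)=\Sigma(v)$.
\end{itemize}
\end{lm}
\begin{proof}
a) Put $F=\varphi\circ w$, and let $(\epsilon_i)$ be the standard basis of $\Z^r$. We have
\begin{equation}\label{rec}
A_iw(a,b)=w(a+\epsilon_i,b)+w(a,b+\epsilon_i).
\end{equation}
For $i\notin I$, moving $\epsilon_i$ from $a$ to $b$ changes the sign of $F$, and by (H) it preserves the component on the support of $F$. So we may freeze the coordinates outside $I$. Then $F$ belongs to the space $E$ of the functions which behave like $F$ under translations by $N\epsilon_i$ and satisfy
$$\nu_iF(a,b)=F(a+\epsilon_i,b)+F(a,b+\epsilon_i)\qquad(i\in I).$$
We have $E=\bigotimes_{i\in I} E_i$, where $E_i$ is spanned by the characters $\lambda^a\mu^b$ of $\Z^2$ with prescribed $\lambda^N,\mu^N$ and with $\lambda+\mu=\nu_i$. Two circles with different centres meet in at most two points, so $\dim E_i\le2$.

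We claim that the supports of two nonzero elements of $E$ always meet. Treating one factor at a time, it is enough to prove this for $E_i$. The zero set of a nonzero combination of two characters is empty or a level set of their quotient. Two level sets cover $\Z^2$ only if the quotient has order two. In that case the two solutions would be $\pm(\lambda,\mu)$, which gives $\nu_i=0$. The claim follows.

On the support of $F$, let $c(a,b)$ be the component of $w(a,b)$ translated by the $I$-part of $-a-b$. This function is $N$-periodic. By (H), it takes the same value at all those of the three points in \eqref{rec} which lie in the support. Hence the product of $F$ with the indicator function of a level set of $c$ belongs to $E$. By the claim, $c$ is constant.

b) Choose $y\in V_u$, $z\in V_v$ and $\varphi$ as in a), with $F(0,0)\neq0$. Let $n\in\Sigma(u)$, and freeze $a_i=-n_i$, $b_i=0$ for $i\notin I$. Then $F(a+n,b)$ and $F(a,b+n)$ are nonzero elements of $E$. At a common point of their supports, $[A^{a+n}y,A^bz]$ and $[A^ay,A^{b+n}z]$ lie in the same component, by a). Proposition~\ref{cancel} gives $n\in\Sigma(v)$.
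\end{proof}

\begin{pr}\label{period}
The group $\Sigma(u)$ does not depend on $u$. In particular, all the cycles of a homogeneous $0\neq x\in C_0$ have the same length, called the \emph{period} of $x$.
\end{pr}
\begin{proof}
Let $V_\Sigma$ be the sum of the $V_u$ with stabilizer $\Sigma$. It is $*$-stable. By Proposition~\ref{cancel} it is stable under the centralizer of the $x_i$, which is graded. So it is a sum of root spaces for a Cartan subalgebra containing the $x_i$.

Let $\alpha$ be a root of $V_\Sigma$ and $\beta$ a root of $V_{\Sigma'}$, with $\Sigma\ne\Sigma'$. By Lemma~\ref{triangle}(b) they are orthogonal. Take a root $\gamma$ orthogonal to neither. The four roots $\gamma,s_\alpha\gamma,s_\beta\gamma,s_\alpha s_\beta\gamma$ are orthogonal to neither $\alpha$ nor $\beta$. So they do not occur in $V$, and each vanishes on some $x_i$. They are the vertices of a rectangle with sides parallel to $\alpha$ and $\beta$, and no $x_i$ is killed by two adjacent vertices. This is impossible if $r=1$.

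If $r=2$, one diagonal kills $x_1$ and the other kills $x_2$. Hence $\alpha(x_2)/\alpha(x_1)=-\beta(x_2)/\beta(x_1)$ for all such $\alpha$ and $\beta$. Thus $A_2$ is proportional to $A_1$ on $V_\Sigma$, and also on $V_{\Sigma'}$. Both groups are then generated by $(1,-1)$ and $(m,0)$, where $m$ is the period of $x_1$. This is a contradiction.
\end{proof}

\section{The torus of a homogeneous element}

Fix $0\ne x\in L_s\subset C_0$, of period $m$. Put $\zeta=e^{2\pi i/m}$ and keep the notation $A,C,M$. Define
\begin{align*}
K=K(x)&=\{z\in C\cap C_0:\ad z\text{ preserves every cycle of }x\},\\
K_k&=\{z\in C\cap C_0:[z,M_u]\subset A^kM_u\text{ for all }u\}\qquad(k\in\Z_m).
\end{align*}

\begin{pr}\label{torus}
\begin{itemize}
\item[a)] If $z\in C\cap C_0$ is homogeneous and $0\ne[z,M_u]\subset A^kM_u$ for one $u$, then $z\in K_k$.
\item[b)] $K$ is a graded, $*$-stable, algebraic toral subalgebra. It is the orthogonal sum of the $K_k$, with $K_0=H_0$ and $K_1=L_s$.
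\end{itemize}
\end{pr}
\begin{proof}
Part a) is Proposition~\ref{period} for the pair $x,z$. By Proposition~\ref{cancel}, the different homogeneous parts of an element send $M_u$ into different components. So $K$ and the $K_k$ are graded, and $K=\bigoplus K_k$ by a) and (R). No component meets two of the $K_k$, so the sum is orthogonal. We have $K_0=H_0$ by Lemma~\ref{one}, and $K_1=L_s$ by Propositions~\ref{cancel} and~\ref{compact}.

The algebra $K$ is algebraic and $*$-stable, hence reductive. The semisimple algebra $[K,K]$ is $\Z_m$-graded with zero neutral component, so it vanishes by (A3).
\end{proof}

\subsection{Lines}
Let $R$ be the set of nonzero weights of $K$, and $\Lambda=\Z R$. Write $L=C(K)\oplus\bigoplus_{\lambda\in R}L_\lambda$, with projections $\pi_\lambda$. The centralizer $C(K)$ is graded. Put $R_M=\{\lambda\in R:\lambda(x)\ne0\}$. We call the nonzero spaces $\pi_\lambda(L_u)$, for $\lambda\in R$, the \emph{lines} of $x$.

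\begin{pr}\label{lines}
\begin{itemize}
\item[a)] Every line $a$ is one-dimensional, say $a=\C e_a$. If its weight is $\lambda$, then $[e_a,e_a^*]\in\C^\times\lambda^\vee$. Each $L_\lambda$ is the orthogonal sum of its lines, and $*$ permutes the lines.
\item[b)] $R$ is an irreducible, possibly nonreduced, root system.
\item[c)] The bracket of a line with a homogeneous element of $C(K)$, or with a line of nonopposite weight, is a line or zero.
\end{itemize}
\end{pr}
\begin{proof}
a) Let $v,v'\in\pi_\lambda(L_u)$. We first show that $[v,v'^*]\in K$.

If $\lambda\in R_M$, then $v$ and $v'$ lie in one cycle. So $[v,v'^*]$ is a combination of the $C(K)$-parts $z$ of brackets $[y_1,y_2^*]$, with $y_1,y_2$ homogeneous elements of that cycle. We have $\ip zz=\ip{[z,y_2]}{y_1}$, so $z\in K$ by Proposition~\ref{torus}(a).

If $\lambda\notin R_M$, the space $C\cap L_u$ induces a partial injection of the set of cycles. The elements $v$ and $v'$ lie in the $K$-module that this space generates, so they act according to the same injection. Hence $[v,v'^*]$ preserves every cycle.

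Now $\kappa([v,v'^*],h)=\lambda(h)\ip v{v'}$ for $h\in K$. So for $v\neq0$, multiples of $v$ and $v^*$ form an $\f{sl}_2$-triple with $\lambda^\vee$. If $v'\perp v$, then $[v,v'^*]=0$, and $v'=0$ by (S).

Suppose that $\pi_\lambda(L_t)$ is not orthogonal to $v$, and let $w$ be the $L_t$-part of $v$. Then $\pi_\lambda w\neq0$. The $K$-module generated by $L_u$ is graded, so it contains $w$, and its $\lambda$-weight space is $\C v$. Hence $\pi_\lambda(L_t)=\C v$. The last assertion follows from Proposition~\ref{compact}.

b) These triples give integrality, and their Weyl elements $n_a$ induce the reflections. Irreducibility follows from (R).

c) The first case is clear. Let $a$ and $b$ have weights $\lambda$ and $\mu$, with $\lambda+\mu\in R$. Note that each weight space of a cycle is a line.

If exactly one of $\lambda,\mu$ is in $R_M$, the assertion holds because a line in $C$ maps each cycle into a cycle.

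Let $\lambda,\mu,\lambda+\mu\in R_M$. Apply Lemma~\ref{triangle}(a) with $r=1$, with $y$ and $z$ nonzero homogeneous parts of $e_a$ and $e_b$, and with $\varphi$ a generic form on $L_{\lambda+\mu}$. The components of all the $w(i,j)$ with nonzero projection on $L_{\lambda+\mu}$ belong to one cycle. As $[e_a,e_b]$ is a combination of the $w(i,j)$, it lies in that cycle.

Let $\lambda,\mu\in R_M$ and $\nu=-\lambda-\mu\notin R_M$. We may assume $(\lambda,\nu)<0$. If a line $c$ satisfies $\kappa([e_a,e_b],e_c)\ne0$, then $[e_a,e_c]\in\C e_b^*$ by the case of exactly one weight in $R_M$. By (S) there is at most one such $c$.

We now know that $\ad e_g$, for a line $g\subset M$, maps the lines of nonopposite weight to lines or to zero. Let $a$ have weight not proportional to that of $g$. Then $e_a$ is an eigenvector of $\ad e_g^*\ad e_g$, so it generates an irreducible $\f{sl}_2$-module, and $n_g^{\pm1}(a)$ are lines. Finally, let $\lambda,\mu\notin R_M$. Choose $g\subset M$ with weight not orthogonal to $\lambda$. Then $n_g$ reduces the assertion to the previous cases.
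\end{proof}

\subsection{The shift}
Define $\sigma$ on $K$ as $\zeta^k$ on $K_k$. Choose one $M_u$ in each cycle, and define $\sigma$ on $M$ as $\zeta^j$ on $A^jM_u$. Both maps are unitary, and $\sigma[z,v]=[\sigma z,\sigma v]$ for $z\in K$ and $v\in M$. So $\sigma$ permutes the lines in $M$, taking the weight $\lambda$ to $\sigma\lambda=\lambda\circ\sigma^{-1}$. Every root outside $R_M$ has the form $s_\lambda\mu$ with $\lambda,\mu\in R_M$. Hence $\sigma$ is an automorphism of $R$, of order $m$.

For a line $a\subset M$, let $P_a$ be the sum of the $m$ lines $\sigma^ia$. It is graded, with $m$ one-dimensional pieces which $A$ permutes cyclically. They are spanned by the vectors $\sum_i\zeta^{ij}\sigma^ie_a$.

\begin{lm}\label{shift}
Let $a,b\subset M$ be lines of weights $\lambda,\mu$. Below, $\varepsilon$ denotes a nonzero scalar which does not change when $a,b$ are replaced by $\sigma a,\sigma b$.
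\begin{itemize}
\item[a)] If $\lambda+\mu\in R_M$, then $\sigma[e_a,e_b]=\varepsilon[\sigma e_a,\sigma e_b]$.
\item[b)] If $y\in C$ is homogeneous, then $\sigma[\pi_\nu y,e_a]=\varepsilon[\pi_{\sigma\nu}y,\sigma e_a]$ for all $\nu\in R\cup\{0\}$, with $\varepsilon$ independent of $\nu$.
\item[c)] $\sigma(e_a^*)=\varepsilon(\sigma e_a)^*$.
\item[d)] If $0<k<m$, then $[e_a,(\sigma^ke_a)^*]=0$ and $(\lambda,\sigma^k\lambda)\le0$. In particular $m\le2\dim K$.
\end{itemize}
\end{lm}
\begin{proof}
If $[e_a,e_b]$ spans a line $c$, then Lemma~\ref{triangle}(a) says that the projected bracket $P_a\times P_b\to P_c$ commutes with $\sigma$ up to a scalar. This gives a). Part b) holds because $\ad y$ commutes with $A$, and c) holds because $*$ reverses the cyclic order.

For d), we have $[y,y^*]\in H_0$ for every homogeneous $y\in P_a$. By Fourier inversion, $\sum_i[\sigma^ie_a,(\sigma^{i+k}e_a)^*]\in H_0$. The terms of this sum belong to the distinct nonzero eigenvalues $\zeta^{-i}(1-\zeta^{-k})\lambda(x)$ of $A$, so they all vanish. The inequality follows from (S). Finally, $\mathbb R^r$ contains at most $2r$ nonzero vectors with pairwise nonpositive products.
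\end{proof}

\subsection{First automorphisms}
Let $T={\rm Hom}(\Lambda,\C^\times)$, which acts on $L$ by automorphisms.

\begin{lm}\label{char}
Let $t\colon R_M\to\C^\times$ satisfy $t(-\lambda)=t(\lambda)^{-1}$. Suppose that, whenever $\lambda,\lambda+\mu\in R_M$ and $\mu\in R$, the quotient $t(\lambda+\mu)/t(\lambda)$ depends only on $\mu$, and equals $t(\mu)$ if $\mu\in R_M$. Then $t$ extends to a character of $\Lambda$. If this character is trivial on the fixed lattice $\Lambda^\sigma$, then $t(\lambda)=d(\sigma\lambda)/d(\lambda)$ for some $d\in T$.
\end{lm}
\begin{proof}
Order $R$ as in the proof of Lemma~\ref{one}. Every positive root in $R_M$ is reached from a simple root in $R_M$ by adding simple roots, without leaving $R_M$. So $t$ is the character whose values on the simple roots are given by $t$ or by the quotients. For the last assertion, define $d$ on $(\sigma-1)\Lambda\cong\Lambda/\Lambda^\sigma$ and extend it to $\Lambda$.
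\end{proof}

\begin{lm}\label{inQ}
An automorphism of $L$ which acts on each $P_a$ as a scalar multiple of a power of $\sigma$ belongs to $Q$. In particular $T^\sigma\subset Q$.
\end{lm}
\begin{proof}
The space $M$ is spanned by homogeneous eigenvectors. The $C$-parts of their brackets are homogeneous eigenvectors which span $C$. So the automorphism is semisimple and preserves every component.
\end{proof}

\begin{pr}\label{cartan}
If $H_0=0$ and $K$ is a Cartan subalgebra, then $\deg s$ has order $m$.
\end{pr}
\begin{proof}
In any case $(\deg s)^m=1$. Choose an automorphism $n$ of $L$ which induces $\sigma$ on $K$. For $\lambda\in R_M$, write $n=f(\lambda)\sigma$ on $L_\lambda$. Put $t(\lambda)=f(\sigma\lambda)/f(\lambda)$. The scalars $\varepsilon$ of Lemma~\ref{shift}(a--c) cancel in this quotient, so $t$ satisfies the hypotheses of Lemma~\ref{char}. Here $\Lambda^\sigma=0$. After multiplying $n$ by an element of $T$, we may therefore assume that $f$ is $\sigma$-invariant. Then $n\in Q$ by Lemma~\ref{inQ}, and $n(x)=\zeta x$.
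\end{proof}

\section{Inducing automorphisms from the models}

From now on $L$ is one of the six algebras in Theorem~\ref{main}.

\subsection{The possible tori}
For an $\f{sl}_2$-triple $(e,h,f)$, let $L^{(j)}$ be the $j$-eigenspace of $\ad h$. The \emph{height} of the triple is the largest $j$ with $L^{(j)}\neq0$. Its \emph{index} is $\kappa(h,h)/\kappa(\theta^\vee,\theta^\vee)$, where $\theta$ is a long root of $L$. We call the conjugates of $\theta^\vee$ \emph{minimal coroots}.

The triples of height two are known from the tables of nilpotent orbits \cite{CM}. Those of index one are the triples of long root vectors, and for them $\dim L^{(2)}=1$. Up to automorphisms, the others are the following.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$L$ & Index & $L^{(0)}\cap h^\perp$ & $L^{(1)}$ & $L^{(2)}$\\
\hline
$\f f_4$ & 2 & $\f{so}_7$ & $8$ & $7$\\
$\f e_6$ & 2 & $\f{so}_8\oplus\C$ & $8\oplus8'$ & $8$\\
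$\f e_7$ & 2 & $\f{so}_{10}\oplus\f{sl}_2$ & $16\otimes2$ & $10$\\
$\f e_8$ & 2 & $\f{so}_{14}$ & $64$ & $14$\\
\hline
$\f d_4$ & 2 & $\f{so}_6$ & $0$ & $6$\\
$\f e_7$ & 3 & $\f e_6$ & $0$ & $27$\\
\hline
\end{tabular}
\end{center}

In the first four rows we write $L^{(0)}=\C h\oplus\f{so}_n\oplus\f z$. The space $L^{(2)}$ is the natural $\f{so}_n$-module, it is killed by $\f z$, and its nonzero isotropic vectors are long root vectors. The space $L^{(1)}$ is a sum of spin modules. Every nonzero semisimple element of $\f z$ acts on it with two opposite nonzero eigenvalues.

By the height and index of $\lambda\in R$ we mean those of its triples. The index is inversely proportional to $(\lambda,\lambda)$. The height is two, except for the short roots of $G_2$ and the shortest roots of $BC_k$.

\begin{pr}\label{types}
The torus $K$ is of one of the following types.
\begin{itemize}
\item \emph{Cartan}: $K$ is a Cartan subalgebra.
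\item \emph{Contact}: $K$ is spanned by a minimal coroot.
\item \emph{Clifford}: $L\ne\f d_4$, and some root has height two and index two.
\item \emph{Cubic}: $R=G_2$ with long roots of index one, or $R=A_1$ with index three.
\item \emph{Orthogonal}: $L=\f{so}_8$, $R=B_k$ with $k\le3$, and up to an automorphism $K$ is a Cartan subalgebra of the standard $\f{so}_{2k}$.
\end{itemize}
If $K$ is not a Cartan subalgebra, then some $L_\lambda$ has dimension greater than one, and
\begin{equation}\label{list}
R\in\{A_1,\ BC_1,\ A_2,\ B_2,\ BC_2,\ G_2,\ B_3,\ C_3,\ F_4\}.
\end{equation}
\end{pr}
\begin{proof}
If all the $L_\lambda$ are one-dimensional, then $C(K)=\sum[L_\lambda,L_{-\lambda}]=K$.

Suppose that all the roots of height two have index one. Then they have the same length, so $R$ is simply laced, $G_2$ or $BC_1$. These give the Cartan, cubic and contact types. A root of height two with $L^{(1)}=0$ is a short root of some $B_k$, with $k\ge1$, and its index is even if $k\geq2$. So the last two rows of the table give the orthogonal and cubic types. In the orthogonal case, note that the coroots of the short roots span $K$, are conjugate under inner automorphisms, and are pairwise orthogonal or opposite.

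It remains to check \eqref{list} in the Clifford type. If $R$ is simply laced, all the $L_\lambda$ have dimension $n$, so $n$ divides $\dim L^{(1)}$. This happens only for $\f e_6$, with quotient two, so $R=A_2$. The systems $B_k$ with $k\ge2$ were excluded above. If $R$ is $C_k$ or $BC_k$, the sum of the commuting triples of the $k$ longest positive roots has height two and index at least $k$. So $k\le3$, and if $k=3$ this sum has $L^{(1)}=0$, which excludes $BC_3$.
\end{proof}

An automorphism $d$ is \emph{diagonal} if it acts on each line $a$ by a scalar $d(a)$. The next three subsections prove the following result.

\begin{pr}\label{D}
If $K$ is not of contact type, there is a group $D\supset T$ of diagonal automorphisms with the following properties.
\begin{itemize}
\item[a)] $L^D=K$, and distinct lines carry distinct characters of $D$.
\item[b)] For $d\in D$ and a line $a\subset M$, the quotient $d(\sigma a)/d(a)$ depends only on $d$ and the weight of $a$.
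\item[c)] If $m=1$, then $D\subset Q$ and $D$ separates the components of $\Gamma$.
\end{itemize}
\end{pr}

In the Cartan type we take $D=T$. In the Clifford and cubic types, $D$ is the group of all diagonal automorphisms. Call an operator \emph{monomial} if it and its adjoint map lines to lines or to zero. For these two types we shall verify:
\begin{itemize}
\item[(i)] $D$ separates the lines in certain root spaces, and every other line is the bracket of two of these lines.
\item[(ii)] Any two nonzero normal monomial elements $p,p'\in C(K)\cap K^\perp$ act nontrivially on a common line.
\end{itemize}
A normal monomial operator permutes the lines that it does not kill. So if (ii) fails, then $\ad p\,\ad p'$ kills every line.

Let us deduce the proposition from (i) and (ii). By (i), an element of $L^D$ preserves every line, so it lies in $K$. If $a\ne b$ have the same weight, then $[e_a,e_b^*]$ is nonzero and orthogonal to $K$. So it is not fixed by $D$, and a) follows. Consequently a $D$-eigenvector $p\in C(K)$ is monomial. It is also normal, because $[p,p^*]\in K\cap K^\perp$.

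For $a\neq b$ in $M$ of the same weight, choose a homogeneous $z\in C(K)\cap K^\perp$ not orthogonal to $[e_a,e_b^*]$. It sends $b$ to $a$, and by Lemma~\ref{shift}(b) it sends $\sigma b$ to $\sigma a$. Since $z$ is monomial, its parts in two different eigenspaces of $D$ cannot act nontrivially on a common line. By (ii), $z$ is an eigenvector. Thus $d(a)/d(b)=d(\sigma a)/d(\sigma b)$, which is b).

If $m=1$, then $D\subset Q$ by Lemma~\ref{inQ}. The lines are the components outside $C_0$, and $K=K_1$ is a component. By (ii) and a), two other components in $C_0$ with the same character would send some line to the same line. Proposition~\ref{cancel} then gives c).

\subsection{The Clifford type}
Let $(e,h,f)$, with $f=e^*$, be the triple of a line of height two and index two. Let $U=L^{(2)}\cap e^\perp$. For $u\in U$, the element $[u,f]$ acts on $L^{(1)}$ as $\gamma(u)=\ad u\,\ad f$. The space $[U,f]$ is the orthogonal complement of $\f{so}_{n-1}$ in $\f{so}_n$. So it is $*$-stable, it generates $\f{so}_n$, and $\gamma(u)\gamma(v)+\gamma(v)\gamma(u)$ is always a scalar. The commutant of $\gamma(U)$ on $L^{(1)}$ is $\C\oplus\f z$.

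For a line $b\subset U$, the operator $\gamma_b=\gamma(e_b)$ is monomial. Put $g_b=\gamma_b$ if $\gamma_b^2\ne0$, and $g_b=\gamma_b+\gamma_b^\dagger$ otherwise. In the second case exactly one of $\gamma_b,\gamma_b^\dagger$ is nonzero on each line. So $g_b$ is always monomial and invertible, and it induces an involutive permutation $\nu_b$ of the lines in $L^{(1)}$. Since $g_bg_c+g_cg_b$ is a scalar, either $g_b$ and $g_c$ anticommute or $\nu_b=\nu_c$. Thus the $\nu_b$ generate an abelian group $G$.

The projection onto the span of a $G$-orbit lies in $\C\oplus\f z$. So there is one orbit, or there are two, which span the eigenspaces of a hermitian $z\in\f z$. Consider the antilinear automorphism $j(v)=-n_e(v^*)$, where $n_e$ is the Weyl element of the triple. It permutes the lines in $L^{(1)}$. It acts as $*$ on $[U,f]$, because $n_e=-1$ there, so it commutes with $G$. In the case of two orbits it interchanges them, since $j(z)=-z$. Hence all the lines have the same stabilizer, and $G$ acts freely.

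Fix a base line in each orbit. A character $\chi$ of $G$ then defines a unitary diagonal operator $d_\chi$ on $L^{(1)}$, with $d_\chi\gamma_bd_\chi^{-1}=\chi(\nu_b)\gamma_b$. It normalizes $\f{so}_n$ and its commutant, and it preserves their trace forms. So it induces an automorphism of $L^{(0)}$ which preserves $\kappa$. With the dual action on $L^{(-1)}$, it extends to an automorphism of $L$ by (A4). These automorphisms are diagonal. Together with $\exp\ad z$ in the case of two orbits, they separate the lines in $L^{(\pm1)}$. This proves (i).

Suppose that $p,p'$ contradict (ii), and that $p'$ sends a line $b\subset L^{(2)}$ to a line $c$. Then $c\ne b$, because $p'\perp K$. So the root space of $c$ has dimension greater than one, and $e_c$ is not a long root vector. Hence $e_c$ is not isotropic, and $\ad e_c$ is injective on $L^{(-1)}$. Choose a line $a\subset L^{(-1)}$ with $[p,e_a]\ne0$. Then
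\begin{equation}\label{pp}
[p,[p',[e_a,e_b]]]=[[p,e_a],[p',e_b]]\neq0,
\end{equation}
a contradiction. So $p'$, and likewise $p$, lies in $\f z$. But then both are invertible on $L^{(1)}$. This proves (ii).

\subsection{The cubic type}
We use the models in (A5). If $R=G_2$, the long root spaces generate the summand $\f{sl}_3$, and the short ones are three copies of $J$ and three of $J^*$. By Proposition~\ref{lines}(c), the lines give the same basis of $J$ in each copy, and the dual basis of $J^*$. If $R=A_1$, the two root spaces are the Albert algebra $J$ and its dual. We claim that in both cases
\begin{equation}\label{latin}
\text{for lines $a,b$ of $J$, exactly one line $c=a\circ b$ has }N(e_a,e_b,e_c)\ne0 .
\end{equation}
For $R=G_2$ this follows from (S) and Proposition~\ref{lines}(c).

For $R=A_1$ we first show that, for lines $a,b,c$ of $J$, a nonzero triple product
$$v=[[e_b,e_a^*],e_c]=[[e_c,e_a^*],e_b]$$
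spans a line. Fix a homogeneous $0\neq y\in P_a^*$. Since $[M,M]\subset C$, we have $[P_b,P_a^*]=[P_b,y]$, and similarly for $c$. So there is a homogeneous $y_c\in P_c$ with $[[y,y_c],P_b]\ne0$. An element of $C$ which does not kill $P_b$ kills none of its nonzero homogeneous elements, and the same holds for $P_c$. Let $y_b\in P_b$ be homogeneous with $[[y_b,y],P_c]\neq0$. By the Jacobi identity and (H), the elements $[[y_b,y],y_c]$ and $[[y,y_c],y_b]$ lie in the same component. The cycle of the latter does not depend on $y_b$. So $v$ lies in that cycle, and spans a line.

Now take a generator of one line as the unit of $J$. The Jordan product of two lines is then a line or zero. The generator $e_b$ of any other line is traceless, and it is invertible because it belongs to a triple with the same $h$. Its square is not a scalar, since three numbers $\pm t\neq0$ cannot add up to zero. So $e_b^2$ is traceless too, and the eigenvalues of $e_b$ are proportional to the three cube roots of unity. Hence multiplication by $e_b$ is invertible, and it permutes the lines. Now \eqref{latin} follows from the formulas $1\times1=2$, $1\times e_b=-e_b$ and $e_b\times e_c=2e_be_c-\tr(e_be_c)1$.

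The operation $\circ$ is commutative, and $a\circ(a\circ b)=b$. The involution $*$ shows that the dual basis gives the same operation. We claim that
$$(a\circ b)\circ(c\circ d)=(a\circ c)\circ(b\circ d).$$
If $N$ is nonzero on three of the four lines, both sides equal the fourth. Otherwise the identity \eqref{adj} says that three nonzero multiples of basis vectors add up to zero, so they are proportional. This proves the claim.

Fix a line $o$ and put $a+b=o\circ(a\circ b)$, as for a plane cubic. Then
$$(a+b)\circ c=(o\circ(a\circ b))\circ((b\circ c)\circ b)=(b+c)\circ a.$$
So the lines form an abelian group, in which $a+b+(a\circ b)=o\circ o$. Each character of this group, multiplied by a suitable constant, is a diagonal isometry of $N$. It therefore extends to an element of $D$. This proves (i).

For $R=G_2$, (ii) follows from \eqref{pp}, with $a$ and $b$ taken in two different copies of $J$. For $R=A_1$, a failure of (ii) would give nonzero hermitian $q,q'\in\f e_6$ with $qq'=q'q=0$ on $J$. But $\tr_Jq^4$ is a positive multiple of $(\tr_Jq^2)^2$, because $\f e_6$ has no primitive invariant of degree four. Polarizing gives $\tr_J(q^2q'^2)>0$, a contradiction.

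\subsection{The orthogonal type}
Let $W\subset\C^8$ be the kernel of $K$. Each short root space is a copy of $W$, and $C(K)=K\oplus\f{so}(W)$. The condition $[e_a,e_a^*]\in K$ says that $e_a$ is a multiple of a real vector. So the lines give a real orthonormal basis $(w_i)$ of $W$. It is the same for all the short roots, by Proposition~\ref{lines}. By Lemma~\ref{shift}(a--c), $\sigma$ induces the same permutation $\rho$ of this basis for all the short roots in $R_M$.

For $i\ne j$, some homogeneous $z\in\f{so}(W)$ sends $\C w_i$ to $\C w_j$. Being skew and monomial, it interchanges these two lines. It also sends $\C w_{\rho i}$ to $\C w_{\rho j}$. It follows that $\rho$ is either the identity or an involution without fixed points.

Let $D$ be generated by $T$ and by the sign changes $d$ of the basis with $d\circ\rho=\pm d$. These separate the $w_i$, which gives a), and b) is clear. If $m=1$, all sign changes occur. Their eigenspaces in $\f{so}(W)$ are one-dimensional, which gives c). The proof of Proposition~\ref{D} is complete.

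\subsection{Automorphisms of $\Gamma$}
Let $D^\sigma$ be the group of the $d\in D$ with $d(\sigma a)=d(a)$ for all lines $a\subset M$. By Lemma~\ref{inQ}, $D^\sigma\subset Q$. Let $\ell$ be the largest squared length of a root in $R$. In the systems \eqref{list}, and in $D_4$, $E_6$, $E_7$, $E_8$,
\begin{equation}\label{short}
\text{every $v\in\Lambda$ with $0<|v|^2\le\ell$ is a root.}
\end{equation}

\begin{pr}\label{fixed}
Suppose that $H_0$ is zero or spanned by a minimal coroot, and that $K$ is not of contact type.
\begin{itemize}
\item[a)] $D=D^\sigma T$. In particular, the fixed space of $D^\sigma$ in $C(K)$ is $K$.
\item[b)] $D^\sigma$ fixes no nonzero vector of $M$.
\end{itemize}
\end{pr}
\begin{proof}
a) For $d\in D$, let $t(\lambda)=d(\sigma a)/d(a)$ as in Proposition~\ref{D}(b). By (S) and Lemma~\ref{shift}, $t$ satisfies the hypotheses of Lemma~\ref{char}. The quotient attached to $\mu\notin R_M$ is $d(\pi_{\sigma\mu}y)/d(\pi_\mu y)$, for any homogeneous $y\in C$ with $\pi_\mu y\ne0$. So it equals $1$ if $\sigma\mu=\mu$. The lattice $\Lambda^\sigma$ is zero or generated by a root. Hence $t$ is trivial on it, and $d$ can be corrected by an element of $T$.

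b) Suppose that $D^\sigma$ fixes a line $g\subset M$ pointwise, and let $\lambda$ be its weight. Since $T^\sigma\subset D^\sigma$, we have $\lambda=v-\sigma v$ with $v\in\Lambda$. We show that $v$ can be chosen in $R$.

The numbers $c_k=-(\lambda,\sigma^k\lambda)$, for $0<k<m$, are nonnegative and have sum $|\lambda|^2$. The part of $\lambda$ in the $\zeta^j$-eigenspace of $\sigma$ has squared norm $\frac1{2m}\sum_kc_k|1-\zeta^{jk}|^2$. So the part $v'$ of $v$ orthogonal to $\Lambda^\sigma$ satisfies
$$|v'|^2=\frac1{2m}\sum_kc_k\sum_{j\ne0}\frac{|1-\zeta^{jk}|^2}{|1-\zeta^j|^2}=\frac1{2m}\sum_kc_k\,k(m-k)\le\frac m8\,\ell .$$
Put $r=\dim K$. If $H_0=0$, then $v=v'$ and $m\le2r$. Also $m\ne16$, since the Weyl group of $E_8$ has no element of that order. If $H_0\ne0$, we can arrange $|v-v'|^2\le\ell/4$. In this case $m\le r$: some $\sigma$-orbit in $R_M$ lies in an open half-space, so it is linearly independent by Lemma~\ref{shift}(d).

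In both cases $|v|^2\le\ell$ if $r\le4$. If $r>4$, then $R$ is of type $E$ and $|v|^2<2\ell$, so $|v|^2=\ell$. Thus $v\in R_M$.

Let $a$ be a line of weight $v$. The identity $d(g)d(\sigma a)=d(a)$ holds on $T$ and on $D^\sigma$, hence on $D$. Since $(\lambda,\sigma v)<0$, the bracket $[e_g,\sigma e_a]$ is nonzero. By Proposition~\ref{D}(a) it spans $a$. Therefore $[\sigma e_a,e_a^*]\ne0$, contrary to Lemma~\ref{shift}(d).
\end{proof}

\section{Proof of the main theorem}

Suppose first that $H_0$ is neither zero nor spanned by a minimal coroot. By Proposition~\ref{torus}, $H_0$ is graded. A homogeneous $0\ne x\in H_0$ has $m=1$ and $K(x)=H_0$, so Proposition~\ref{D}(c) proves the theorem.

From now on $H_0$ is zero or spanned by a minimal coroot, so that Proposition~\ref{fixed} is available.

\subsection{The neutral component}

\begin{pr}\label{neutral}
$L^Q=H_0$.
\end{pr}
\begin{proof}
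Otherwise there is a homogeneous $x\in L^Q\setminus H_0$, and it lies in $C_0$. By Proposition~\ref{fixed}(b), $x$ commutes with every nonzero homogeneous $y\in C_0$ for which $K(y)$ is not of contact type.

If $H_0\ne0$, this applies to every homogeneous $y\in C_0\setminus H_0$, because $\dim K(y)\ge2$. So $x$ is central in $C_0$. But in our six algebras the centralizer of a minimal coroot has a one-dimensional centre, a contradiction.

If $H_0=0$, then $K(x)$ is not a Cartan subalgebra, by Proposition~\ref{cartan}. Choose a line $a$ of $x$ in a root space of dimension greater than one. After a reflection we may assume $a\subset M$. A homogeneous $0\ne y\in P_a$ does not commute with $x$. So $K(y)=\C y$ is of contact type, and we may take $y=\theta^\vee$. The group $T^\sigma$ of $y$ contains $\exp(\pi i\ad y)$, so this involution fixes $x$. Its fixed algebra has the $\f{sl}_2$ of the root $\theta$ as an ideal. That ideal contains $y$, hence all the $(\ad x)^jy$, hence $e_a$. So $e_a$ is a long root vector and its root space is one-dimensional, a contradiction.
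\end{proof}

It follows that distinct components $L_a,L_b$ outside $C_0$ have distinct degrees. Otherwise $[L_a,L_b^*]$ would be a nonzero subspace of $L^Q$ orthogonal to $H_0$. Since $H_0$ separates these components from $C_0$, it remains to separate the components inside $C_0$.

\begin{lm}\label{pair}
Let $0\ne x\in L_s\subset C_0$, and suppose that $K(x)$ is not of contact type. If $\deg t=\deg s$ for some $t\ne s$, then the order of $\deg s$ is less than the period of $x$.
\end{lm}
\begin{proof}
Consider the sum of the components whose degrees are powers of $\deg s$. It is a $*$-stable subalgebra of $C_0$, graded by a finite cyclic group, with neutral component $H_0$. By (A3) it is abelian. It contains $K$ and $L_t$, so $L_t\subset C(K)$. The group $D^\sigma\subset Q$ fixes $x$, so it fixes $L_t$. By Proposition~\ref{fixed}(a), $L_t\subset K_k$ for some $k$, and $k\ne1$. Then $(\deg s)^{k-1}=1$.
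\end{proof}

\subsection{Orders and periods}

\begin{pr}\label{order}
For $0\ne x\in L_s\subset C_0$, the order of $\deg s$ equals the period $m$ of $x$.
\end{pr}
\begin{proof}
If $H_0\ne0$, some cycle lies outside $C_0$ by (R), and its $m$ components have distinct degrees.

Let $H_0=0$, and suppose that the order is less than $m$. By Proposition~\ref{neutral} the order is not one, so $m$ is composite. By Proposition~\ref{cartan}, $K$ is not a Cartan subalgebra. Since $\sigma$ has order $m\le2\dim K$, the list \eqref{list} shows that $m\in\{4,6,8\}$ and that $R$ is one of $B_2$, $BC_2$, $B_3$, $C_3$, $F_4$. In these systems the longest roots have index one, because the next ones have height two and twice their index. We claim that $m=2k$ with $k\in\{2,3\}$, and that some longest root $\lambda\in R_M$ satisfies $\sigma^k\lambda=-\lambda$.
\begin{itemize}
\item If $m=8$, then $R=F_4$ and $\sigma$ is irreducible over $\mathbb Q$. So $\sigma^4=-1$ and $R_M=R$. Lemma~\ref{shift}(d) gives $(\lambda,\sigma\lambda)=0$ for every root. A quadratic form which vanishes on the roots of $F_4$ is zero. So $\sigma^2=-1$, which is false.
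\item If $m=6$, take any longest root in $R_M$. Its orbit consists of six vectors with nonpositive products and sum zero, in dimension at most four. So it splits into two or three mutually orthogonal parts of equal size, each with sum zero. The longest roots do not contain two orthogonal copies of $A_2$. Hence there are three parts, and $\sigma^3\lambda=-\lambda$.
\item If $m=4$, the $(-1)$-eigenspace of the involution $\sigma^2$ of the Weyl group is spanned by roots. So it contains some $\lambda\in R_M$, and $\lambda\perp\sigma\lambda$. If $\lambda$ is not a longest root, then $\lambda+\sigma\lambda$ is a longer root with the same properties.
\end{itemize}

Let $a=L_\lambda$. The space $P_a$ is $*$-stable, and $*$ reverses the cyclic order of its pieces. It cannot interchange two consecutive pieces, because $\kappa([x,y],y)=0$ for all $y$. So it fixes one, and there is a homogeneous $0\ne y=y^*\in P_a$. The period of $y$ is two.

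By Lemma~\ref{shift}(d), $P_a$ generates $k$ commuting copies of $\f{sl}_2$ of index one. The element $y$ is conjugate to a multiple of the sum $h$ of their coroots. Now $h$ has integer eigenvalues, and its norm is $\sqrt k$ times that of a minimal coroot. So it is not proportional to a minimal coroot, and $K(y)$ is not of contact type.

By our assumption, the component of $y$ shares its degree with another component in the same cycle of $x$. By Lemma~\ref{pair} this degree is trivial, contrary to Proposition~\ref{neutral}.
\end{proof}

\subsection{Components of contact type}
Suppose that $s\ne t$ and $\deg s=\deg t$. By Propositions~\ref{neutral} and~\ref{order} and Lemma~\ref{pair}, we have $H_0=0$, and
\begin{equation}\label{contact}
\text{$L_s$ and $L_t$ are each spanned by a hermitian minimal coroot.}
\end{equation}
This holds for every such pair. Let $x$ and $z$ be these coroots. They commute, as in the proof of Lemma~\ref{pair}. We shall find a larger torus which separates them.

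Consider the grading $L=\bigoplus_{j=-2}^2L^{(j)}$ by $x$. Choose a line $a\subset L^{(1)}$ of $x$ with $[z,e_a]\neq0$, and let $L_u$ be the component of $e_a+\sigma e_a$. The components $s*u$ and $t*u$ are distinct and have the same degree. By \eqref{contact}, the element $y_0=e_a-\sigma e_a\in L_{s*u}$ is proportional to $y_0^*$. Hence $\sigma e_a\in\C e_a^*$, and $(\ad y_0)^2$ preserves every component.

Let $e$ span $L^{(2)}$. The elements $w_\pm=e\pm\sigma e$ are homogeneous, and the $L^{(0)}$-part of $(\ad y_0)^2w_\pm$ is
$$(\ad\sigma e_a)^2e\pm(\ad e_a)^2\sigma e .$$
The first term is nonzero by (S). So for one choice $w$ of $w_\pm$, the elements $w$ and $(\ad y_0)^2w$ are linearly independent. They lie in one component $L_v$.

The triple of $a$ has semisimple element $2x$. So does the principal triple of a long root subalgebra $\f{sl}_3$ whose highest root space is $L^{(2)}$. By (A6), the elements $e_a$, $e_a^*$ and the spaces $L^{(\pm2)}$ generate a $*$-stable subalgebra $\f g\cong\f{sl}_3$, and $x\in\f g$. By Proposition~\ref{compact}, $\f t=L_v\cap\f g$ is a $*$-stable Cartan subalgebra of $\f g$. Thus $L_v=L_v^*$, and its nonzero elements have period two.

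For the rest of the proof, $K$, $\sigma$, $D$ and the lines refer to a generic element of $L_v$. So $K=L_v$ is not of contact type, $\sigma=-1$ on $K$, and $R_M=R$. The element $x$ spans a component and does not commute with $w$. So $x\in P_g$ for a line $g$, of weight $\lambda$ say. The restriction of $\lambda$ to $\f t$ is a root of $\f g$, so it takes the value $1$ on some coroot of $\f g$. Hence $\lambda\notin2\Lambda$.

Since $T^\sigma\subset Q$, the weights occurring in $z$ are congruent to $\lambda$ modulo $2\Lambda$. So $z\in P_{g'}$ for a line $g'$ of weight $\mu\equiv\lambda$, and we may assume $(\lambda,\mu)\le0$. The lines $g$ and $g'$ carry the same character of $D^\sigma$. Note also that the two components of any cycle have different degrees, because $\deg v\ne1$.

If $\mu=-\lambda$, then $g=\sigma g'$ by Propositions~\ref{fixed}(a) and~\ref{D}(a). So $s$ and $t$ belong to the same cycle, which is impossible.

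Otherwise $(\lambda-\mu)/2$ is a root, by \eqref{short}. Let $b$ be a line of this weight. By (S), the brackets
$$[e_g,e_b^*]\qquad\text{and}\qquad[e_{g'},(\sigma e_b)^*]$$
are nonzero. They have the same weight $(\lambda+\mu)/2\ne0$ and the same character of $D^\sigma$, so they span the same line $c$. Take a nonzero homogeneous $y\in P_b^*$, say $y\in L_q$. The projections of $[x,y]$ and $[z,y]$ on $c$ are nonzero multiples of these two brackets. So $s*q$ and $t*q$ both belong to the cycle which contains $c$. They have the same degree, hence they are equal, and $s=t$ by Proposition~\ref{cancel}.

This contradiction shows that $\deg$ is injective, and Theorem~\ref{main} is proved. \qed

\subsection{The lists of fine gradings}

\begin{co}
Let $L$ be as in Theorem~\ref{main}. The fine set gradings on $L$ are exactly the eigenspace decompositions of the maximal quasitori of ${\rm Aut}(L)$. Every set grading on $L$ is a coarsening of one of them. In particular, $L$ has only finitely many set gradings up to equivalence.
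\end{co}
\begin{proof}
Every set grading has a fine refinement, which is a group grading by Theorem~\ref{main}. So a grading which is fine among group gradings is fine among set gradings, and conversely. The fine group gradings correspond to the maximal quasitori, and there are finitely many up to equivalence \cite{EK1,DE}.
\end{proof}

Together with the classifications in \cite{DM1,DM2,DV,Yu}, this gives the following numbers, up to equivalence.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Algebra & $\f g_2$ & $\f f_4$ & $\f e_6$ & $\f e_7$ & $\f e_8$\\
\hline
Fine set gradings & 2 & 4 & 14 & 14 & 14\\
\hline
\end{tabular}
\end{center}

\begin{re}
Simplicity is essential. The decomposition of $\f g\oplus\f g$, with $\f g$ simple, into the diagonal and the first summand is a set grading. For a nonzero semisimple element of the first summand, the centralizer is not graded. So Lemma~\ref{fitting} already fails for semisimple algebras.
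\end{re}

\section*{Appendix}

We state here the classical results quoted in the text.

\smallskip
\noindent(A1) \cite[Ch.~II]{J1} A set of nilpotent operators on a finite-dimensional space which is closed under commutators is strictly triangular in some basis.

\smallskip
\noindent(A2) \cite{KN} Let a complex reductive group $G$ act linearly on a hermitian space, with a maximal compact subgroup $G_c$ acting unitarily. For any vector $v$, the function $g\mapsto\|gv\|^2$ is geodesically convex on $G_c\backslash G$. Its critical points are its minima. If they exist, they form a single orbit of the stabilizer of $v$.

\smallskip
\noindent(A3) \cite{BM} An automorphism of finite order of a nonzero semisimple complex Lie algebra has a nonzero fixed vector.

\smallskip
\noindent(A4) \cite{Ka} Let $L=\bigoplus L^{(j)}$ be a simple $\Z$-graded Lie algebra generated by its local part $L^{(-1)}\oplus L^{(0)}\oplus L^{(1)}$. Then $L$ is the minimal graded algebra with this local part. So every graded linear bijection of the local part which preserves the brackets defined in it extends to an automorphism of $L$.

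\smallskip
\noindent(A5) \cite{J2,Mc} Let $J$ be the Jordan algebra of hermitian $3\times3$ matrices over a composition algebra of dimension $1$, $2$, $4$ or $8$, or let $J=\C^3$. Let $N$ be the full linearization of its cubic norm, and $\f s$ the Lie algebra of the isometry group of $N$. Relative to a long root subalgebra $\f{sl}_3$, the algebras $\f f_4$, $\f e_6$, $\f e_7$, $\f e_8$ and $\f d_4$ are, respectively,
$$\f{sl}_3\oplus\f s\oplus(\C^3\otimes J)\oplus(\C^3\otimes J)^*.$$
The bracket of two elements of $\C^3\otimes J$ is given by the determinant and by the cross product $a\times b=N(a,b,\cdot)\in J^*$. For the Albert algebra we also have the Tits--Kantor--Koecher model $\f e_7=J^*\oplus(\C\oplus\f s)\oplus J$. In both models the isometries of $N$ extend to automorphisms. With the corresponding cross product on $J^*$, the linearized adjoint identity is
\begin{equation}\label{adj}
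\begin{split}
(a\times b)\times(c\times d)&+(a\times c)\times(b\times d)+(a\times d)\times(b\times c)\\
&=N(a,b,c)d+N(a,b,d)c+N(a,c,d)b+N(b,c,d)a.
\end{split}
\end{equation}

\smallskip
\noindent(A6) \cite[\S3.4]{CM} Two $\f{sl}_2$-triples of a semisimple Lie algebra with the same semisimple element $h$ are conjugate by an inner automorphism which fixes $h$.

\end{document}
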